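\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\cspn}{\operatorname{\overline{span}}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\rG}{\rtimes_{\alpha,r}G}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The reduced Hao-Ng isomorphism via matrix entries]{The reduced Hao-Ng isomorphism \\ via matrix entries}
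\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55, 46L08, 46L05.}
\keywords{Hao-Ng isomorphism, reduced crossed product, Cuntz-Pimsner algebra, regular representation.}

\begin{document}

\begin{abstract}
We give an elementary proof of the Hao-Ng isomorphism $\cO_{X\rtimes_r G}\cong\cO_X\rtimes_r G$, valid for every locally compact Hausdorff group $G$ acting on a possibly degenerate $\rC^*$-correspondence $X$. In the regular representation, each matrix entry of a Cuntz-Pimsner relation for $X\rtimes_r G$ is a Cuntz-Pimsner relation for $X$. This observation replaces the $\rC^*$-envelopes used by Dor-On and Thompson and the essential ideals used by Mukohara and Suzuki.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

When two constructions of $\rC^*$-algebras commute, the structure theory of each becomes available for the study of the other. Such a commutation can be hard to verify if one construction is given by generators and relations and the other by a particular representation, since the relations then have to be recognized among concrete operators.

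The reduced Hao-Ng isomorphism problem is of this kind. A $\rC^*$-correspondence $X$ over a $\rC^*$-algebra $\B$ has a Cuntz-Pimsner algebra $\cO_X$, defined by generators and relations \cite{Pim, Kat}. An action $\alpha$ of a locally compact Hausdorff group $G$ on $\cO_X$ is a generalized gauge action if $X$ and $\B$ are invariant. It gives rise to a $\rC^*$-correspondence $X\rG$ inside $\cO_X\rG$, and the problem is to show that $\cO_X\rG$ is the Cuntz-Pimsner algebra of this correspondence.

Hao and Ng \cite{HN} treated amenable groups. Kim \cite{Kim} treated injective left actions, and B\'edos, Kaliszewski, Quigg and Robertson \cite{BKQR} treated discrete exact groups. The non-self-adjoint approach of Katsoulis and Ramsey \cite{KR19} then gave the result for all discrete groups \cite{Kts} and for hyperrigid correspondences \cite{KR21}. Dor-On and Thompson \cite{DT} carried that approach through for all $G$ and all non-degenerate $X$. They deduce the isomorphism from a theorem on $\rC^*$-envelopes of crossed products, whose hypothesis they verify by adding tails, dilating, and applying a criterion for the unique extension property.

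The simplest earlier proof known to us is due to Mukohara and Suzuki \cite[Theorem 6.1]{MS}. It is short, purely $\rC^*$-algebraic, and allows $X$ to be degenerate. We follow the description of it given by Paraskevas \cite[Section 1.2]{Par}, who has extended the theorem to product systems. That proof combines gauge-invariant uniqueness with two permanence properties: reduced crossed products preserve injective equivariant $*$-homomorphisms, and they preserve essential invariant ideals. Our purpose is to obtain the theorem, in the same generality, by checking the defining relation directly.

\begin{theoremx}\label{t:a}
For every generalized gauge action $\alpha$ of a locally compact Hausdorff group $G$ on a possibly degenerate $\rC^*$-correspondence $X$, there is a generator preserving $*$-isomorphism $\cO_{X\rG}\cong\cO_X\rG$.
\end{theoremx}

The Cuntz-Pimsner relation says that if $a\in\B$ annihilates the kernel of the left action and acts on $X$ as a compact operator $c$, then $a=c$. Let $b,k$ be such a pair for $X\rG$. In the regular representation, $b$ and $k$ have matrix entries in $\cO_X$. We show that corresponding entries of $b$ and $k$ form such a pair for $X$. They are therefore equal, and so $b=k$.

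The gain over \cite{MS} is that this step, which was the open part of the problem, needs neither permanence property. It takes place in one fixed representation and uses only the integral formula for that representation and an approximate identity in $C_c(G)$. No ideal has to be shown essential, before or after crossing with $G$. We also do without multiplier algebras and the isomorphism $\cK(X\rG)\cong\cK(X)\rG$. The relation can be rephrased as the essentiality of an ideal, so the two proofs draw on related features of $\cO_X$, but here it is used as it stands. Beyond the basic facts needed to state Theorem \ref{t:a}, the only theorem we import is gauge-invariant uniqueness. The $\rC^*$-envelope theorem of \cite{DT} is neither used nor reproved.

Several ingredients come from earlier work. The reduction to the Cuntz-Pimsner relation by gauge-invariant uniqueness goes back to \cite{HN}, and is explicit in \cite[Corollary 5.11]{Kim} and \cite[Section 5]{BKQR}; we include its proof. Our matrix entries are the usual slice maps, which for discrete groups amount to Fourier coefficients. The closest antecedent of our method is Kim's criterion for covariance \cite[Theorem 5.7]{Kim}, which already tests the relation in the regular representation. What we add is that annihilation of an invariant subspace passes to matrix entries (Proposition \ref{p:entries}), and that this one fact handles both $X$ and the kernel of the left action.

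Section \ref{s:prelim} fixes the definitions, and Section \ref{s:entries} contains the proof of Theorem \ref{t:a}.

\section{Preliminaries}\label{s:prelim}

\subsection{C*-correspondences and the Cuntz-Pimsner relation}\label{ss:corr}

Our conventions are those of \cite{Kat}. A \emph{$\rC^*$-correspondence} over $\B$ is a right Hilbert $\B$-module $X$ with a left action given by a $*$-homomorphism $\varphi_X:\B\to\cL(X)$, which may be degenerate. The compact operators $\cK(X)$ are the closed span of the maps $\theta_{x,y}:w\mapsto x\langle y,w\rangle$. We put
\[
I_X:=\ker\varphi_X, \qquad J_X:=\{a\in\B : \varphi_X(a)\in\cK(X) \text{ and } aI_X=0\}.
\]

A \emph{representation} $(\rho,t)$ of $X$ in a $\rC^*$-algebra consists of a $*$-homomorphism $\rho$ on $\B$ and a linear map $t$ on $X$ such that
\[
\rho(a)t(x)=t(\varphi_X(a)x), \qquad t(x)^*t(y)=\rho(\langle x,y\rangle).
\]
It determines a $*$-homomorphism $\psi_t$ on $\cK(X)$ with $\psi_t(\theta_{x,y})=t(x)t(y)^*$, and we have $\psi_t(S)t(x)=t(Sx)$ for $S\in\cK(X)$. The representation is \emph{covariant} if $\rho(a)=\psi_t(\varphi_X(a))$ for all $a\in J_X$. It is \emph{injective} if $\rho$ is, in which case $t$ is isometric. The \emph{Cuntz-Pimsner algebra} $\cO_X$ is generated by the universal covariant representation, which is injective \cite[Proposition 4.11]{Kat}. By universality, each $z\in\bT$ gives an automorphism $\gamma_z$ of $\cO_X$ that fixes $\B$ pointwise and multiplies $X$ by $z$.

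\begin{theorem}[Gauge-invariant uniqueness, {\cite[Theorem 6.4]{Kat}}]\label{t:giut}
Let $(\rho,t)$ be an injective covariant representation of a $\rC^*$-correspondence $X$. Suppose that for each $z\in\bT$ there is a $*$-endomorphism $\beta_z$ of $\rC^*(\rho,t)$ with $\beta_z\circ\rho=\rho$ and $\beta_z\circ t=zt$. Then the induced map $\cO_X\to\rC^*(\rho,t)$ is a $*$-isomorphism.
\end{theorem}

Given an injective representation, we identify $\B$ and $X$ with their images and write $K_X:=\cspn XX^*=\psi_t(\cK(X))$. Then $I_X=\{a\in\B: aX=0\}$, and covariance is the statement that for all $a\in\B$ and $c\in K_X$,
\begin{equation}\label{eq:CP}
(a-c)X=0 \ \text{ and } \ aI_X=0 \quad\Longrightarrow\quad a=c. \tag{$\mathrm{CP}$}
\end{equation}
Indeed, if $c=\psi_t(S)$, then $(a-c)X=0$ means that $\varphi_X(a)=S$. So the left side of \eqref{eq:CP} says exactly that $a\in J_X$ and $c=\psi_t(\varphi_X(a))$.

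\subsection{Generalized gauge actions and their crossed products}\label{ss:cross}

Let $G$ be a locally compact Hausdorff group with a left Haar measure and modular function $\Delta$. A \emph{generalized gauge action} $\alpha:G\acts X$ is a point-norm continuous action on $\cO_X$ with $\alpha_s(\B)=\B$ and $\alpha_s(X)=X$ for all $s\in G$. The subspaces $I_X$ and $K_X$ of $\cO_X$ are then invariant too. The space $C_c(G,\cO_X)$ is a $*$-algebra under
\[
(f*g)(s)=\int_G f(r)\alpha_r(g(r^{-1}s))\,dr, \qquad f^*(s)=\Delta(s)^{-1}\alpha_s(f(s^{-1})^*).
\]

Fix a faithful representation $\cO_X\subseteq\bB(\cH)$. The \emph{regular representation} of $C_c(G,\cO_X)$ on $L^2(G,\cH)=L^2(G)\otimes\cH$ is the $*$-representation given by
\begin{equation}\label{eq:reg}
(\Lambda(f)\omega)(s)=\int_G\alpha_{s^{-1}}(f(r))\,\omega(r^{-1}s)\,dr, \qquad \omega\in C_c(G,\cH).
\end{equation}
The \emph{reduced norm} of $f$ is $\|\Lambda(f)\|$, and it is at most $\|f\|_1$. As for any $\rC^*$-dynamical system, this norm does not depend on the faithful representation chosen \cite[Definition 7.7 and Lemma 7.8]{Wil}. Degenerate representations are allowed, as they only add a zero summand to $\Lambda$.

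For a closed $\alpha$-invariant subspace $V\subseteq\cO_X$, we write
\[
V\rG:=\overline{\Lambda(C_c(G,V))}\subseteq\bB(L^2(G,\cH)).
\]
For $V=\cO_X$ and $V=\B$ these are the usual reduced crossed products. The space $X\rG$ is a $\rC^*$-correspondence over $\B\rG$ under operator multiplication, with inner product $\langle y,y'\rangle=y^*y'$. It is the completion of $C_c(G,X)$, with the convolution operations, in the norm $\|f^**f\|_{\B\rG}^{1/2}$. Hence it is the reduced crossed product correspondence of \cite{BKQR, DT}, and its inclusion in $\cO_X\rG$ is an injective representation.

Finally, we fix a net $(\zeta_i)$ of non-negative functions in $C_c(G)$ with $\int_G\zeta_i=1$ and $\zeta_i(r^{-1})=\zeta_i(r)$, whose supports lie in one compact set and shrink to the identity.

\section{Reduced crossed products and their matrix entries}\label{s:entries}

We first record two properties of matrix entries (Proposition \ref{p:entries}). They carry \eqref{eq:CP} from $X$ to $X\rG$ (Proposition \ref{p:cov}), and the isomorphism follows (Theorem \ref{t:hao-ng}).

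\begin{definition}
For $\xi\in C_c(G)$, define the bounded operator $T_\xi:\cH\to L^2(G,\cH)$ by $(T_\xi h)(s)=\xi(s)h$. The \emph{matrix entries} of $d\in\bB(L^2(G,\cH))$ are the operators
\[
d_{\xi,\eta}:=T_\xi^*\,d\,T_\eta\in\bB(\cH), \qquad \xi,\eta\in C_c(G).
\]
\end{definition}

The vectors $T_\xi h$ span a dense subspace, so an operator is determined by its entries.

\begin{proposition}\label{p:entries}
Let $V\subseteq\cO_X$ be a closed $\alpha$-invariant subspace, let $d\in\bB(L^2(G,\cH))$, and let $\xi,\eta\in C_c(G)$.
\begin{enumerate}
\item If $d\in V\rG$, then $d_{\xi,\eta}\in V$.
\item If $d\,(V\rG)=0$, then $d_{\xi,\eta}V=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By continuity we may take $d=\Lambda(f)$ with $f\in C_c(G,V)$. Then \eqref{eq:reg} gives
\[
d_{\xi,\eta}=\int_G\int_G\overline{\xi(s)}\,\eta(r^{-1}s)\,\alpha_{s^{-1}}(f(r))\,dr\,ds,
\]
which is the integral of a function in $C_c(G\times G,V)$.

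(2) Let $v\in V$ and $h\in\cH$, and define $f\in C_c(G,V)$ by $f(r)=\eta(r)\alpha_r(v)$. Substituting $sr$ for $r$ in \eqref{eq:reg}, we get
\[
(\Lambda(f)T_{\zeta_i}h)(s)=\int_G\zeta_i(r)\,\eta(sr)\,\alpha_r(v)h\,dr\ \longrightarrow\ \eta(s)vh.
\]
The convergence is uniform in $s$, since $\eta$ is uniformly continuous, and the supports lie in one compact set. Hence $\Lambda(f)T_{\zeta_i}h\to T_\eta vh$ in $L^2(G,\cH)$. As $d\Lambda(f)=0$, we conclude that $dT_\eta vh=0$, and so $d_{\xi,\eta}v=0$.
\end{proof}

\begin{proposition}\label{p:cov}
The inclusion of $Y:=X\rG$ in $\cO_X\rG$ is a covariant representation.
\end{proposition}

\begin{proof}
For $f,g\in C_c(G,X)$, the function $f*g^*$ takes values in $K_X$. For $f\in C_c(G,I_X)$ and $g\in C_c(G,X)$, we have $f*g=0$. Thus
\[
K_Y\subseteq K_X\rG \qquad\text{and}\qquad I_X\rG\subseteq I_Y.
\]
To verify \eqref{eq:CP} for $Y$, let $b\in\B\rG$ and $k\in K_Y$ satisfy $(b-k)Y=0$ and $bI_Y=0$. Fix $\xi,\eta\in C_c(G)$. Applying Proposition \ref{p:entries}(1) to $\B$ and $K_X$, and Proposition \ref{p:entries}(2) to $X$ and $I_X$, we obtain
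\[
b_{\xi,\eta}\in\B, \qquad k_{\xi,\eta}\in K_X, \qquad (b_{\xi,\eta}-k_{\xi,\eta})X=0, \qquad b_{\xi,\eta}I_X=0.
\]
Now \eqref{eq:CP} in $\cO_X$ gives $b_{\xi,\eta}=k_{\xi,\eta}$. Since $\xi$ and $\eta$ were arbitrary, $b=k$.
\end{proof}

The proof shows that the entries of an element of $J_Y$ lie in $J_X$. We never need the element itself to lie in $J_X\rG$, which is the conclusion for which \cite{HN} and \cite{BKQR} use hypotheses such as amenability or exactness. What remains is the standard deduction of Theorem \ref{t:a}.

\begin{theorem}\label{t:hao-ng}
Let $X$ be any $\rC^*$-correspondence over $\B$, and let $\alpha:G\acts X$ be a generalized gauge action of a locally compact Hausdorff group. The inclusions of $\B\rG$ and $X\rG$ in $\cO_X\rG$ extend to a $*$-isomorphism $\cO_{X\rG}\to\cO_X\rG$.
\end{theorem}

\begin{proof}
Let $\cC\subseteq\cO_X\rG$ be the $\rC^*$-algebra generated by $\B\rG$ and $X\rG$. Each $\gamma_z$ commutes with $\alpha$, as one sees on $\B$ and $X$. So $f\mapsto\gamma_z\circ f$ is a $*$-automorphism of $C_c(G,\cO_X)$. It preserves the reduced norm, because $\gamma_z$ is another faithful representation of $\cO_X$ on $\cH$. Its extension to $\cO_X\rG$ fixes $\B\rG$ pointwise and multiplies $X\rG$ by $z$. By Proposition \ref{p:cov} and Theorem \ref{t:giut}, the inclusions extend to a $*$-isomorphism $\cO_{X\rG}\to\cC$.

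To see that $\cC=\cO_X\rG$, write $\xi w$ for the function $s\mapsto\xi(s)w$, and consider the closed subspace
\[
\cD:=\{w\in\cO_X : \Lambda(\xi w)\in\cC \text{ for all } \xi\in C_c(G)\}.
\]
It contains $\B$ and $X$, and it contains $X^*$ because $(\xi x^*)^*\in C_c(G,X)$ for $x\in X$. For $v,w\in\cD$ and $\xi\in C_c(G)$, we have
\[
((\zeta_iv)*(\xi w))(s)=\int_G\zeta_i(r)\,\xi(r^{-1}s)\,v\alpha_r(w)\,dr\ \longrightarrow\ \xi(s)vw
\]
uniformly and with supports in one compact set, hence in the $L^1$-norm. So $vw\in\cD$, and therefore $\cD=\cO_X$. The functions $\xi w$ span an $L^1$-dense subspace of $C_c(G,\cO_X)$, and we conclude that $\cC=\cO_X\rG$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKQR}
E. B\'edos, S. Kaliszewski, J. Quigg and D. Robertson, \emph{A new look at crossed product correspondences and associated $C^*$-algebras}, J. Math. Anal. Appl. \textbf{426} (2015), 1080--1098.

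\bibitem{DT}
A. Dor-On and I. Thompson, \emph{The Hao-Ng isomorphism theorem for reduced crossed products}, arXiv:2505.00587.

\bibitem{HN}
G. Hao and C.-K. Ng, \emph{Crossed products of $C^*$-correspondences by amenable group actions}, J. Math. Anal. Appl. \textbf{345} (2008), 702--707.

\bibitem{Kts}
E. G. Katsoulis, \emph{$C^*$-envelopes and the Hao-Ng isomorphism for discrete groups}, Int. Math. Res. Not. IMRN (2017), 5751--5768.

\bibitem{KR19}
E. G. Katsoulis and C. Ramsey, \emph{Crossed products of operator algebras}, Mem. Amer. Math. Soc. \textbf{258} (2019), no. 1240.

\bibitem{KR21}
E. G. Katsoulis and C. Ramsey, \emph{The non-selfadjoint approach to the Hao-Ng isomorphism}, Int. Math. Res. Not. IMRN (2021), 1160--1197.

\bibitem{Kat}
T. Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Kim}
D.-W. Kim, \emph{Coactions of Hopf $C^*$-algebras on Cuntz-Pimsner algebras}, preprint, 2014. Results are numbered as cited in \cite{BKQR}.

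\bibitem{MS}
M. Mukohara and Y. Suzuki, \emph{Stabilization theorem and symmetric structure of Cuntz--Pimsner algebras}, arXiv:2605.21128.

\bibitem{Par}
I. A. Paraskevas, \emph{The reduced Hao--Ng isomorphism problem for product systems}, arXiv:2607.17824.

\bibitem{Pim}
M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz-Krieger algebras and crossed products by $\mathbb{Z}$}, in: Free Probability Theory, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 189--212.

\bibitem{Wil}
D. P. Williams, \emph{Crossed Products of $C^*$-Algebras}, Math. Surveys Monogr. \textbf{134}, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
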